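# A cancellation proof of the limiting risk of singular value shrinkage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lolas (2020) found the almost sure limit of the prediction risk of a general singular value shrinkage estimator in high-dimensional regression. We give a short, direct proof. It does not use the Marchenko–Pastur convergence theorem, the Ledoit–Péché theorem, bounds on extreme eigenvalues, or contour integration. The random matrix limit comes from one exact identity, in which a factor that is at least 1 cancels from both sides. We also clarify the term of the formula that comes from zero singular values, and we prove Lolas's classification theorem by the same method.

## 1. The theorem

**Model.** Fix constants $q>2$, $\kappa<\infty$ and $\alpha\ge0$. Call a random vector *standard* if its coordinates are independent, with mean 0, variance 1 and $L^{2q}$ norm at most $\kappa$. Let $n\to\infty$ and $p/n\to\gamma\in(0,\infty)$. We assume the following.

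- $\Sigma$ is a deterministic positive semidefinite $p\times p$ matrix with $\|\Sigma\|\le\kappa$, and its spectral distribution converges weakly to $H$.
- The data are $x_j=\Sigma^{1/2}Z_j$ and $y_j=w^\top x_j+\varepsilon_j$ for $j\le n$, where $w=\alpha p^{-1/2}\xi$ and the vector $(Z_1,\dots,Z_n,\xi,\varepsilon)$ is standard.

A random $\Sigma$ independent of the other variables is covered by conditioning.

**Notation for the limit.** Let $F=F_{\gamma,H}$ be the Marchenko–Pastur law. Let $m$ be the Stieltjes transform of the companion probability measure $(1-\gamma)\delta_0+\gamma F$ on $[0,\infty)$; it is written $\underline m$ in [L]. In terms of $m$, the equation that defines $F$ is

$$
1+zm(z)=\gamma\int\frac{t\,m(z)}{1+t\,m(z)}\,dH(t),\qquad z\in\mathbb C\setminus[0,\infty).\tag{1}
$$

By [SC], $m$ extends continuously from the upper half-plane to $(0,\infty)$. There we write $m=f+ig$, and $F$ has density $g/(\pi\gamma)$. Put
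$$m_0=\lim_{s\downarrow0}m(-s)\in(0,\infty],\qquad 1/\infty=0 .$$
These deterministic facts are needed to state the theorem. We do not assume that the spectrum of any random matrix converges to $F$.

**Estimator.** Let $X=(x_1,\dots,x_n)$ and $S=XX^\top/n$. Take a singular value decomposition, chosen as a measurable function of $X$, with $\lambda_1\ge\dots\ge\lambda_p$, and set

$$
\frac X{\sqrt n}=\sum_{i=1}^p\sqrt{\lambda_i}\,u_iv_i^\top,\qquad
\hat w=\sum_{i=1}^p h(\lambda_i)\,u_iv_i^\top\frac y{\sqrt n}.\tag{2}
$$

The prediction risk is $R_n=1+(\hat w-w)^\top\Sigma(\hat w-w)$.

The computation in [L] treats $v_1,\dots,v_p$ as orthonormal, which is impossible in $\mathbb R^n$ if $p>n$. In that case we give (2) this meaning by appending $p-n$ null observations $x_j=0$, $y_j=\varepsilon_j$, with fresh noise and with the normalization $n$ unchanged. This has no effect on $\hat w$ if $h(0)=0$, as for ridge regression and gradient descent. Part (b) below treats the ordinary, unpadded decomposition.

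**Theorem 1.** *Let $h:[0,\infty)\to\mathbb R$ be bounded, Borel, and continuous $F$-almost everywhere.*

*(a) Almost surely,*
$$
R_n\to1+\int_0^\infty\!\Big[\alpha^2(\sqrt x\,h(x)-1)^2+\gamma h(x)^2\Big]\frac{g(x)\,dx}{\gamma\pi x\,(f(x)^2+g(x)^2)}
+\frac{\alpha^2+\gamma h(0)^2}{\gamma m_0}\,\mathbf 1_{\gamma>1}.
$$

*(b) If the sums in (2) are instead stopped at $\min(n,p)$ or at $\operatorname{rank}X$, the same limit holds with the term $\gamma h(0)^2$ deleted.*

Part (a) contains the main theorem of [L], which is Theorem 1 there. That theorem assumes twelve moments for the design, $4+\eta$ moments for $\xi$ and $\varepsilon$, and $\gamma\ne1$. It takes $h$ bounded and continuous on an open interval containing $\operatorname{supp}F$, and any bounded Borel extension of such an $h$ is allowed here.

Part (b) shows that the convention matters. For the ordinary decomposition, the formula printed in [L] needs this correction when $\gamma>1$ and $h(0)\neq0$.

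## 2. Earlier proofs and what is new

The difficulty in Theorem 1 is to find the limit of $n^{-1}\operatorname{tr}\Sigma\varphi(S)$. The previous approaches are these.

- Ledoit and Péché [LP] found the limit for resolvents, and inverted it, for positive definite $\Sigma$ and twelve moments. They use the Marchenko–Pastur theorem and extend its proof in [Si]. Dobriban and Wager [DW] deduced the risk of ridge regression.
- Lolas [L] quotes [LP], a theorem on the largest eigenvalue, and three moment inequalities. He then approximates by polynomials and collapses a contour integral onto the real line, treating $\gamma<1$ and $\gamma>1$ separately.
- The shortest proof of the Ledoit–Péché relation that I know is by Benaych-Georges [BG]. It is written for Gaussian data and gives convergence in probability. It uses Stein's formula, Gaussian concentration and a bound on $\|S\|$. It expresses the weighted resolvent trace through the unweighted one, whose limit must still be taken from the Marchenko–Pastur theorem. Yaskov [Y] gives a short proof of that theorem for $\Sigma=I$.
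- Green and Romanov [GR] and Stark, Köstenberger and Dörnemann [SKD] treat spectral estimators with deterministic signals. Stark and Dörnemann [SD] prove quantitative resolvent estimates for such problems. These are stronger than we need, and rest on a fluctuation and bias analysis of the unweighted trace, followed by an averaging lemma.

**What is new** is the proof, and specifically the use of identity (5). Usually one first establishes the limit of the unweighted trace, by deriving an approximate fixed-point equation and proving uniqueness or stability, and then transfers the result to the weighted trace. We put the solution of (1) into a test matrix from the start. The weighted limit then follows by dividing by a number that is at least 1.

All estimates on random matrices take place at real negative spectral parameters. They all come from one quadratic form bound, which is needed anyway to handle $w$ and $\varepsilon$. We prove that bound from Burkholder's inequality. Section 3 is the entire proof of Theorem 1(a). The weaker hypotheses are a by-product.

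The individual tools are classical. Leaving out one observation and comparing with $(I+m\Sigma)^{-1}$ both appear in [Si]. Lemma 2 and its martingale proof are a version of [BS, Lemma 2.7]. Stieltjes inversion is used as in [LP].

## 3. Proof of Theorem 1(a)

Write $|A|_F$ for the Frobenius norm and $\|\cdot\|_q$ for the $L^q$ norm. Constants $C$ do not depend on $n$ or $j$. We write
$$U\approx V\quad\text{if}\quad\|U-V\|_q\le Cn^{-1/2}.$$
By the triangle inequality, such relations can be averaged over $j$. Since $q>2$, Markov's inequality and the Borel–Cantelli lemma show that $U\approx V$ implies $U-V\to0$ almost surely.

### 3.1. Quadratic forms

For martingale differences $d_i$, Burkholder's inequality [Bu] and the triangle inequality in $L^{q/2}$ give

$$
\Big\|\sum_i d_i\Big\|_q^2\le C\Big\|\sum_i d_i^2\Big\|_{q/2}\le C\sum_i\|d_i\|_q^2.\tag{3}
$$

**Lemma 2.** *Let $\zeta$ be standard, and let $A$ be a real random matrix independent of $\zeta$ with $\big\||A|_F\big\|_q\le C\sqrt n$. Then $\zeta^\top A\zeta/n\approx\operatorname{tr}A/n$.*

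*Proof.* We may symmetrize $A$ and condition on it. Then $\zeta^\top A\zeta-\operatorname{tr}A$ is the sum of the martingale differences
$$d_i=A_{ii}(\zeta_i^2-1)+2\zeta_i\sum_{l<i}A_{il}\zeta_l .$$
Applying (3) to the inner sum gives $\|d_i\|_q^2\le C\sum_{l\le i}A_{il}^2$. Applying it again gives $\|\sum d_i\|_q\le C|A|_F$. Now take the $L^q$ norm over $A$. ∎

### 3.2. The cancellation

**Proposition 3.** *For each $s>0$, almost surely,*
$$1+\frac1n\operatorname{tr}\Sigma(S+s)^{-1}\to\frac1{s\,m(-s)} .$$

*Proof.* Let $G=(S+s)^{-1}$ and $G_j=(S-x_jx_j^\top/n+s)^{-1}$. For a deterministic matrix $A$ with $\|A\|\le1$, put
$$
Q_j(A)=1+\tfrac1n\,x_j^\top AG_jx_j,\qquad T(A)=1+\tfrac1n\operatorname{tr}(\Sigma AG),
$$
and abbreviate $Q_j=Q_j(I)$ and $T=T(I)$. The matrix $G_j$ is independent of $x_j$. Both $G$ and $G_j$ have norm at most $1/s$, and their difference has rank at most one. Lemma 2 and the Sherman–Morrison formula therefore give, respectively,

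$$
Q_j(A)\approx T(A),\qquad Gx_j=G_jx_j/Q_j.\tag{4}
$$

Let $\mu=m(-s)>0$ and $B=(I+\mu\Sigma)^{-1}$, so that $I-B=\mu\Sigma B$. By (4),
$$Q_j(B)/Q_j=1-\tfrac1n\,x_j^\top(I-B)Gx_j .$$
Averaging over $j$ and using $GS=I-sG$ gives the exact identity

$$
\frac1n\sum_{j=1}^n\frac{Q_j(B)}{Q_j}
=1-\frac1n\operatorname{tr}\big((I-B)GS\big)
=s\mu\,T(B)+\Big[1-s\mu-\frac1n\operatorname{tr}(I-B)\Big].\tag{5}
$$

The bracket is deterministic, and it tends to 0 by (1) at $z=-s$.

We have $Q_j\ge1$. Also $1\le T(B)\le T$, because $0\preceq\Sigma B\preceq\Sigma$. Hence
$$
\Big|\frac{Q_j(B)}{Q_j}-\frac{T(B)}T\Big|\le|Q_j(B)-T(B)|+|Q_j-T|\approx0 .
$$
So (5) says that, almost surely,
$$
\frac{T(B)}T=s\mu\,T(B)+o(1).
$$
Dividing by $T(B)\ge1$ gives $1/T\to s\mu$. ∎

### 3.3. From resolvents to functions

Define the positive measure
$$\nu_n=\frac1n\sum_{i=1}^p(u_i^\top\Sigma u_i)\,\delta_{\lambda_i},\qquad\text{so that}\qquad\int\varphi\,d\nu_n=\frac1n\operatorname{tr}\Sigma\varphi(S).$$

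**Proposition 4.** *Let*
$$
d\nu=\frac{g(x)}{\pi x\,(f(x)^2+g(x)^2)}\,\mathbf 1_{x>0}\,dx+\frac{\mathbf 1_{\gamma>1}}{m_0}\,\delta_0 .\tag{6}
$$
*Almost surely, $\int\varphi\,d\nu_n\to\int\varphi\,d\nu$ for every Borel function $\varphi$ that is continuous $F$-almost everywhere and satisfies $|\varphi(x)|\le C(1+x)$.*

*Proof.* The mass of $\nu_n$ is $\operatorname{tr}\Sigma/n\to\gamma\int t\,dH$. By Lemma 2, its first moment is
$$n^{-2}\sum_jZ_j^\top\Sigma^2Z_j\approx\operatorname{tr}\Sigma^2/n\to\gamma\int t^2\,dH .$$
Work on the almost sure event where the first moment converges and Proposition 3 holds for all rational $s>0$.

*Tails.* With $\mu=m(-s)$, Proposition 3 and (1) give
$$\int\frac{s\,d\nu_n}{x+s}\to\frac1\mu-s=\gamma\int\frac{t\,dH}{1+t\mu}.$$
Since $\frac{x^2}{x+s}=x-s+\frac{s^2}{x+s}$, it follows that
$$
\int\frac{x^2}{x+s}\,d\nu_n\to\gamma\int t^2\Big(1-\frac{s\mu}{1+t\mu}\Big)dH(t).
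$$
The right side tends to 0 as $s\to\infty$, because $s\mu\to1$ and $\mu\to0$. For $x\ge s\ge1$ we have $1+x\le4x^2/(x+s)$. Thus $(\nu_n)$ is tight and integrates $1+x$ uniformly.

*The limit.* The function $1/m$ is bounded on bounded sets: if $m(z)\to0$ along a bounded sequence, then (1) gives $1=0$. Hence
$$a(z)=-\frac1{z\,m(z)}$$
is analytic off $[0,\infty)$ and bounded near each $x>0$.

Let $\nu$ be any subsequential weak limit of $\nu_n$. By Proposition 3 and analytic continuation,

$$
1+\int\frac{d\nu(x)}{x-z}=a(z).\tag{7}
$$

By Stieltjes inversion and bounded convergence, $\nu$ has density $\pi^{-1}\operatorname{Im}a=g/(\pi x|m|^2)$ on $(0,\infty)$. Its atom at zero is $\lim_{s\downarrow0}s\,a(-s)=1/m_0$. If $m_0<\infty$, letting $z\uparrow0$ in (1) gives
$$1=\gamma\int\frac{tm_0}{1+tm_0}\,dH<\gamma .$$
So there is no atom when $\gamma\le1$. Every subsequential limit therefore equals (6).

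Finally, $\nu\ll F$, since $F$ has density $g/(\pi\gamma)$ on $(0,\infty)$ and $F(\{0\})\ge1-1/\gamma$. So $\varphi$ is continuous $\nu$-almost everywhere. Weak convergence and uniform integrability give the claim. ∎

### 3.4. The risk

Substituting $y=X^\top w+\varepsilon$ in (2) gives $\hat w-w=L\zeta/\sqrt n$, where $\zeta=(\xi,\varepsilon)$ and $L$ is the block matrix
$$
L=\Big[\ \alpha\sqrt{n/p}\,\big(\sqrt S\,h(S)-I\big)\ \ \Big|\ \ \sum_ih(\lambda_i)u_iv_i^\top\ \Big].
$$
The matrix $L$ is independent of $\zeta$, and
$$
LL^\top=\varphi_n(S),\qquad\varphi_n(x)=\frac np\,\alpha^2(\sqrt x\,h(x)-1)^2+h(x)^2\le C(1+x).
$$

We check that Lemma 2 applies to $L^\top\Sigma L$. With $W=n^{-1}\sum_jZ_jZ_j^\top$,
$$
|L^\top\Sigma L|_F\le\kappa|LL^\top|_F\le C|I+S|_F\le C\big(\sqrt n+|W-I|_F\big).
$$
By (3), each entry of $W-I$ has $L^q$ norm at most $Cn^{-1/2}$. The triangle inequality in $L^{q/2}$ gives $\big\||W-I|_F\big\|_q^2\le Cp^2/n\le Cn$, as required. Therefore

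$$
R_n-1=\frac1n\,\zeta^\top L^\top\Sigma L\,\zeta\approx\frac1n\operatorname{tr}(\Sigma LL^\top)=\int\varphi_n\,d\nu_n.\tag{8}
$$

Apply Proposition 4 to $(\sqrt x\,h-1)^2$ and to $h^2$, and use $n/p\to1/\gamma$. This proves Theorem 1(a). ∎

## 4. Proof of Theorem 1(b)

By (4) and Proposition 3, almost surely,

$$
1-\frac1n\operatorname{tr}(GS)=\frac1n\sum_j\frac1{Q_j}\approx\frac1T\to s\mu.\tag{9}
$$

Since $GS=I-sG$, this says that $p^{-1}\operatorname{tr}G\to\int(x+s)^{-1}dF$. So the Marchenko–Pastur theorem for this model is also a consequence of (5).

Now stop the sums in (2) at $r$, where $\operatorname{rank}X\le r\le\min(n,p)$. The only change in Section 3.4 is that $LL^\top$ decreases by $h(0)^2\sum_{i>r}u_iu_i^\top$. The right side of (8) thus decreases by $h(0)^2\rho_n$, where
$$\rho_n=\frac1n\sum_{i>r}u_i^\top\Sigma u_i .$$
It remains to show that $\rho_n\to1/m_0$.

Since $\rho_n\le\nu_n(\{0\})$, weak convergence gives $\limsup\rho_n\le1/m_0$. This suffices if $m_0=\infty$. Otherwise $\gamma>1$, so $p>n$ for large $n$. Then
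$$
\rho_n\ge s(T-1)-\frac1n\sum_{i\le n}\frac{s\,u_i^\top\Sigma u_i}{\lambda_i+s}
\ge s(T-1)-\kappa\Big(1-\frac1n\operatorname{tr}(GS)\Big).
$$
By (9), the right side tends to $1/\mu-s-\kappa s\mu$. Letting $s\downarrow0$ through the rationals gives $\liminf\rho_n\ge1/m_0$. ∎

## 5. The classification theorem

This section is not needed for Theorem 1. It proves the other theorem of [L]. The proof there leaves out two observations at a time, and uses the Hanson–Wright inequality and a double contour integral. Here (4) suffices.

Assume in addition that $\Sigma\succeq cI$ for a fixed $c>0$. Given labels $y_j=\pm1$, we observe $x_j=y_j\delta+\Sigma^{1/2}Z_j$. The $Z_j$ are independent $N(0,I)$ vectors, and $\delta=\alpha p^{-1/2}\xi$ with $\xi$ standard and independent of them. Let $\hat\delta$ and $\hat\Sigma$ be the sample mean and sample covariance of the vectors $y_jx_j$.

Define $\Pi$ on $[0,\infty)^2$ as the sum of the following parts. The proof will show that it is a finite positive measure.

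1. On $\{x,y>0,\ x\ne y\}$, it has density
$$
k(x,y)=\frac{g(x)g(y)}{\pi^2xy\,|m(x)m(y)|^2}\left[2\,\frac{f(x)|m(y)|^2-f(y)|m(x)|^2}{(y-x)\,|m(x)m(y)|^2}-1\right].
$$
2. On the diagonal $\{(x,x):x>0\}$, it has density $g/(\pi x^2|m|^4)$ with respect to $dx$.
3. If $\gamma>1$, it has on each open half-axis the density
$$
\ell=\frac{g\,\big(|m|^2-2fm_0-xm_0|m|^2\big)}{\pi m_0^2\,x^2|m|^4},
$$
and at the origin the mass $m'(0)/m_0^4-1/m_0^2$, where $m'(0)=\lim_{s\downarrow0}m'(-s)$.

In the notation of [L], $\int h^2d\nu=\gamma M_{\gamma,H}(h^2)$ and $\iint h(x)h(y)\,d\Pi=\gamma T_{\gamma,H}(h)$.

**Theorem 5** ([L, Theorem 2]). *Let $h\ge0$ be as in Theorem 1, with $\int h\,dF>0$ so that the ratio below is defined. The error probability of the rule $x\mapsto\operatorname{sign}(\hat\delta^\top h(\hat\Sigma)x)$, given $\delta$ and the training data, converges almost surely to $\Phi(-\sqrt\Theta)$. Here $\Phi$ is the standard normal distribution function and*
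$$
\Theta=\frac{\alpha^4\big(\int h\,dF\big)^2}{\frac{\alpha^2}\gamma\int h^2\,d\nu+\iint h(x)h(y)\,d\Pi}.
$$

*Proof.* We first show that, almost surely, the measures
$$
\Pi_n=\frac1n\sum_{i,l}(u_i^\top\Sigma u_l)^2\,\delta_{(\lambda_i,\lambda_l)},
$$
formed from the matrix $S$ of Section 1, converge weakly to $\Pi$. Their marginals are at most $\kappa\nu_n$, so they are tight. Let $\Pi_*$ be a subsequential limit. It is symmetric, and its marginals are at most $\kappa\nu$.

*The transform.* Let tildes refer to a second parameter $\tilde s>0$. By (4) and Lemma 2,
$$
\frac1n\operatorname{tr}(SG\Sigma\tilde G)
=\frac1n\sum_j\frac{x_j^\top G_j\Sigma\tilde G_jx_j/n}{Q_j\tilde Q_j}
\approx\frac{\operatorname{tr}(\Sigma G\Sigma\tilde G)/n}{T\tilde T}.
$$
Here we used that the denominators are at least 1, that the last numerator is bounded, and that $G_j\Sigma\tilde G_j-G\Sigma\tilde G$ has bounded norm and rank at most two. A quantitative form of this relation appears in [SD, Section 3].

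Take limits at rational $s,\tilde s$, and continue analytically in each variable. With $b(z)=z\,a(z)^2$, we get

$$
\begin{aligned}
P(z_1,z_2):=\iint\frac{d\Pi_*}{(x-z_1)(y-z_2)}
&=a(z_1)a(z_2)\int\frac{x\,d\nu(x)}{(x-z_1)(x-z_2)}\\
&=\frac{a(z_1)b(z_2)-b(z_1)a(z_2)}{z_2-z_1}-a(z_1)a(z_2).
\end{aligned}\tag{10}
$$

The second line, for $z_1\neq z_2$, follows from (7) by partial fractions. On $(0,\infty)$ we have $\operatorname{Im}a=g/(x|m|^2)$ and $\operatorname{Im}b=-2fg/(x|m|^4)$.

Let $c_\eta(x)=\eta/(\pi(x^2+\eta^2))$. For $z_1=t_1+i\eta$ and $z_2=t_2+i\eta$, put
$$
D_\eta(t_1,t_2)=\iint c_\eta(x-t_1)c_\eta(y-t_2)\,d\Pi_*=\frac{\operatorname{Re}\,[P(z_1,\bar z_2)-P(z_1,z_2)]}{2\pi^2}.
$$
As $\eta\downarrow0$, the measures with densities $D_\eta$ converge weakly to $\Pi_*$.

*Off the diagonal.* By the second line of (10), locally uniformly for distinct $t_1,t_2>0$,
$$
\pi^2D_\eta\to\frac{\operatorname{Im}a(t_1)\operatorname{Im}b(t_2)-\operatorname{Im}b(t_1)\operatorname{Im}a(t_2)}{t_2-t_1}-\operatorname{Im}a(t_1)\operatorname{Im}a(t_2)=\pi^2k(t_1,t_2).
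$$
This gives part 1.

*The diagonal.* Let $\psi\in C_c(0,\infty)$. The kernel $2\pi\eta\int\psi(t)c_\eta(x-t)c_\eta(y-t)\,dt$ is bounded in absolute value by $\|\psi\|_\infty\,4\eta^2/((x-y)^2+4\eta^2)$, and it tends to $\psi(x)\mathbf 1_{x=y}$. Hence
$$\int\psi(t)\,2\pi\eta D_\eta(t,t)\,dt\to\int_{x=y}\psi(x)\,d\Pi_* .$$
For $z=t+i\eta$, the kernels $\eta/|x-z|^2$ and $\eta/(x-z)^2$ both have modulus $\pi c_\eta(x-t)$, and their integrals over $\mathbb R$ are $\pi$ and $0$. The finite measure $x\,d\nu$ has the continuous density $g/(\pi|m|^2)$ on $(0,\infty)$. So the first line of (10) gives, locally uniformly in $t>0$,
$$
2\pi\eta D_\eta(t,t)\to|a(t)|^2\frac{g(t)}{\pi|m(t)|^2}=\frac{g(t)}{\pi t^2|m(t)|^4}.
$$
This gives part 2.

*The axes.* If $\gamma\le1$, then $\nu(\{0\})=0$, so the axes carry no mass. Let $\gamma>1$. Then $m_0<\infty$, since otherwise (1) and $H(\{0\})=0$ would give $1\ge\gamma$. The restriction of $\Pi_*$ to $\{x=0\}$ has Stieltjes transform
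$$
\lim_{s\downarrow0}sP(-s,z)=\frac{b(z)}{m_0z}+\frac{a(z)}{m_0^2z}-\frac{a(z)}{m_0}.
$$
Stieltjes inversion gives the density $\ell$ on $(0,\infty)$. Also, (10) gives $P(z,z)=a(z)^2\big(m'(z)/m(z)^2-1\big)$. The mass at the origin is therefore
$$\lim_{s\downarrow0}s^2P(-s,-s)=\frac{m'(0)}{m_0^4}-\frac1{m_0^2}.$$
This gives part 3. Thus $\Pi_*=\Pi$, and $\Pi_n\to\Pi$.

*The error probability.* Put $E=h(\hat\Sigma)$. Because the test point is Gaussian, the error probability equals
$$\Phi\big(-\hat\delta^\top E\delta\,/\,\|\Sigma^{1/2}E\hat\delta\|\big).$$
We have $\hat\delta=\delta+n^{-1/2}\Sigma^{1/2}e$ with $e\sim N(0,I)$. The mean and covariance of a Gaussian sample are independent, so $\xi$, $e$ and $\hat\Sigma$ are independent. Lemma 2, applied to $(\xi,e)$, gives
$$
\hat\delta^\top E\delta\approx\frac{\alpha^2}p\operatorname{tr}E,\qquad
\|\Sigma^{1/2}E\hat\delta\|^2\approx\frac{\alpha^2}p\operatorname{tr}(\Sigma E^2)+\frac1n\operatorname{tr}(\Sigma E\Sigma E).
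$$
After an orthogonal change of variables in the index $j$, $\hat\Sigma$ is a matrix of the form $S$ built from $n-1$ Gaussian observations. Their covariance is $\Sigma$ up to a normalizing factor that tends to 1.

By (9), Proposition 4 and $\Pi_n\to\Pi$, the two right sides converge to $\alpha^2\int h\,dF$ and to the denominator of $\Theta$. Here $h(x)h(y)$ is continuous $\Pi$-almost everywhere, because the marginals of $\Pi$ are at most $\kappa\nu\ll F$. The denominator is positive, since $\operatorname{tr}(\Sigma E\Sigma E)\ge c^2\operatorname{tr}E^2$ and $\int h^2dF>0$. The theorem follows. ∎

## References

[BS] Z. D. Bai and J. W. Silverstein, No eigenvalues outside the support of the limiting spectral distribution of large-dimensional sample covariance matrices, *Ann. Probab.* 26 (1998), 316–345.

[BG] F. Benaych-Georges, A short proof of Ledoit–Péché's RIE formula for covariance matrices, arXiv:2201.05690.

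[Bu] D. L. Burkholder, Distribution function inequalities for martingales, *Ann. Probab.* 1 (1973), 19–42.

[DW] E. Dobriban and S. Wager, High-dimensional asymptotics of prediction: ridge regression and classification, *Ann. Statist.* 46 (2018), 247–279.

[GR] A. Green and E. Romanov, The high-dimensional asymptotics of principal component regression, arXiv:2405.11676.

[L] P. Lolas, Regularization in high-dimensional regression and classification via random matrix theory, arXiv:2003.13723.

[LP] O. Ledoit and S. Péché, Eigenvectors of some large sample covariance matrix ensembles, *Probab. Theory Related Fields* 151 (2011), 233–264.

[Si] J. W. Silverstein, Strong convergence of the empirical distribution of eigenvalues of large dimensional random matrices, *J. Multivariate Anal.* 55 (1995), 331–339.

[SC] J. W. Silverstein and S.-I. Choi, Analysis of the limiting spectral distribution of large dimensional random matrices, *J. Multivariate Anal.* 54 (1995), 295–309.

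[SD] T. Stark and N. Dörnemann, Quantitative resolvent calculus for sample covariance matrices, arXiv:2610.33087.

[SKD] T. Stark, G. Köstenberger and N. Dörnemann, Beyond weak convergence of signed spectral measures: eigenvector overlaps and high-dimensional prediction risk, arXiv:2611.14836.

[Y] P. Yaskov, A short proof of the Marchenko–Pastur theorem, arXiv:1506.04922.
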